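\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mdef}{\refstepcounter{theorem}\medskip\noindent({\bf\thetheorem}) }

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Rec}{\mathsf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
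\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title{Classification of loop braid representations\\ without charge conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
A loop braid representation is a strict monoidal functor from the loop braid category to complex matrices. Martin, Rowell and Torzewska classified the charge-conserving ones. We remove this hypothesis. To every loop braid representation, of any rank, we attach a normal form, which is a weighted Yetter--Drinfeld module over an algebraic supergroup. Two loop braid representations give isomorphic representations of all the loop braid groups if and only if their normal forms are isomorphic. An explicit recipe realises every normal form with integer weights, and so yields, up to equivalence, every representation whose symmetric generator is unitary or charge-conserving. In particular we classify all unitary loop braid representations, and show that their images are virtually abelian.
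\end{abstract}

\section{Introduction}

The motions of $n$ unlinked oriented circles in the 3-ball form the loop braid group $LB_n$ (see \cite{Damiani}). Together these groups make a monoidal category $\LL$, and a \emph{loop braid representation} is a strict monoidal functor $\LL\to\Mat$. It amounts to a triple $(V,R,S)$, where $R$ and $S$ are compatible Yang--Baxter operators on $V\ot V$ and $S^2=1$. The operator $R$ represents one loop passing through another, and $S$ represents their plain exchange.

Martin, Rowell and Torzewska \cite{MRT} classified these triples in every rank $N=\dim V$, assuming that both $R$ and $S$ are charge-conserving. They asked how much of the set of all representations their family covers, up to a suitable notion of isomorphism. Here we work with no assumption on $R$ or $S$. Our notion of isomorphism is \emph{$\infty$-equivalence}, as in \cite{MRT25,MR26}: the $LB_n$-modules $V^{\ot n}$ are to be isomorphic for every $n$.

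In outline, the result (Theorem~\ref{th:main}) is this. A Yetter--Drinfeld module $W$ over an algebraic supergroup gives a loop braid representation in which $S$ is the super flip. A \emph{weighting} is a grading $W=\bigoplus_d W_d$ by the multiplicative group $\R_{>0}$ that the braiding respects. We show:

\smallskip\noindent
(A) for every $(V,R,S)$ there is a unique weighted $W$ such that, for all $n$,
\begin{equation}\label{eq:nf}
[V^{\ot n}]\;=\;\sum_{d>0} d\,\big[(W^{\ot n})_d\big],
\end{equation}
where brackets record the multiplicities of indecomposable $LB_n$-modules;

\smallskip\noindent
(B) every $W$ with integer weights occurs.

\smallskip
Thus $W$ is a complete invariant of $\infty$-equivalence. Its weights depend only on $S$, and they are integers when $S$ is unitary or charge-conserving. For such $S$, and arbitrary $R$, we obtain a bijective classification. We also obtain one for \emph{all} representations, if we identify those with the same annihilators in the group algebras $\C LB_n$. One point is left open. Irrational weights can occur, and we do not determine which irrational weightings do (see \S\ref{ss:discuss}).

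For unitary representations the index set is elementary. It consists of groups $\Gamma$ equipped with finite conjugacy classes, representations of centralisers, signs and positive integers (Theorem~\ref{th:unitary}). The charge-conserving ones are exactly those with $\Gamma$ abelian. We also show that the two symmetries used in \cite{MRT} account for every $\infty$-equivalence between charge-conserving representations (Theorem~\ref{th:cc}).

Several earlier results are special cases or models for ours. Lechner, Pennig and Wood \cite{LPW} classified unitary involutive solutions up to $\infty$-equivalence. This is the unitary case with $R=S$, and we use their integrality theorem. K\'ad\'ar, Martin, Rowell and Wang \cite{KMRW} showed that Yetter--Drinfeld modules over groups give loop braid representations, and our theorem is a converse. Supergroups are needed for the example of \cite{DMR}, which is not of group type; its relation to quantum $\mathfrak{gl}_{1|1}$ is studied in \cite{JLSV}. Without charge conservation, the case of rank $2$ with $R^2=1$ is classified in \cite{MRTpara}.

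The model for the proof is Deligne's theorem on super fibre functors \cite{Deligne}. Etingof and Gelaki \cite{EG} applied its Tannakian predecessor to cotriangular Hopf algebras. O'Sullivan \cite{OSullivan} treats non-abelian categories, and Derksen and Makam \cite{DM} give an invariant-theoretic version for wheeled PROPs. Our use of invariants and prime ideals is in the spirit of the last two works. All of these results assume duals or traces, whereas an involutive solution need not be dualisable: $S=1$ is an example. We construct the missing trace by tensoring with a typical supermodule, a device that recalls Razmyslov's absorption of traces in the theory of polynomial identities. We then have to keep track of ordinary dimensions, which a super fibre functor forgets. The weights do this.

The route is as follows. In \S\ref{ss:setup} we fix conventions and state the results that we quote. In \S\ref{ss:calc} we construct the trace. In \S\ref{ss:constr} we give the index set and the recipe. The main Theorem is proved in \S\ref{ss:main}, and specialised in \S\ref{ss:special}.

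\subsection*{Recipe in brief}

We describe the unitary case. Choose a group $\Gamma$ and a finite-dimensional unitary representation $W=\bigoplus_{x\in\Gamma}W^x$, with orthogonal summands such that $yW^x=W^{yxy^{-1}}$. Split $W$ into simple pieces, and give each piece a parity and a positive integer weight. For $w\in W^x$ put
\[
\PP(v\ot w)=\pm\, w\ot v,\qquad R_W(v\ot w)=\pm\, w\ot xv,
\]
with the minus sign when both vectors are odd. Let $V=\bigoplus_d W_d\ot\C^d$. The Kronecker identification $\C^d\ot\C^{d'}=\C^{dd'}$ gives
\[
V\ot V=\bigoplus_d (W\ot W)_d\ot\C^d .
\]
Set $R=R_W\ot 1$ and $S=\PP\ot1$. Then $(V,R,S)$ is a unitary loop braid representation, and we will prove that every unitary one is $\infty$-equivalent to such a triple.

\section{The setup, and earlier results}\label{ss:setup}

\subsection{Loop braid representations}

\mdef We work over $\C$. Write $R_1=R\ot1$, $R_2=1\ot R$, and so on. By the presentation of $\LL$ in \cite{MRT}, a loop braid representation is a finite-dimensional space $V\neq0$ with invertible operators $R,S$ on $V\ot V$ such that
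\begin{equation}\label{eq:S}
S^2=1,\qquad S_1S_2S_1=S_2S_1S_2,
\end{equation}
\begin{equation}\label{eq:R}
\begin{gathered}
\text{(I)}\ R_1R_2R_1=R_2R_1R_2,\qquad
\text{(II)}\ R_1R_2S_1=S_2R_1R_2,\\
\text{(III)}\ R_1S_2S_1=S_2S_1R_2 .
\end{gathered}
\end{equation}
We often denote the triple by $V$. Two of them are \emph{$\infty$-equivalent} if their $n$-th tensor powers are isomorphic $LB_n$-modules for all $n$. They are \emph{image-equivalent} if these modules have the same annihilator in $\C LB_n$ for all $n$.

\mdef\label{pa:aus} For a finite-dimensional $LB_n$-module $U$, let $[U]$ be its class in the real vector space with basis the isomorphism classes of indecomposable modules. A $u\times v$ matrix $M$ over $\C LB_n$ gives a map $M_U:U^v\to U^u$. We will use the following criterion, for $c_i\in\R$:
\[
\sum_i c_i[U_i]=0\quad\Longleftrightarrow\quad \sum_i c_i\rk M_{U_i}=0\ \text{ for all }M .
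\]
It follows from Auslander's theorem \cite{Auslander,Bongartz} that a finite-dimensional module $U$ over a finite-dimensional algebra is determined by the numbers $\dim\Hom(X,U)$, with $X$ finite-dimensional. Indeed the $U_i$ are modules over one finite-dimensional quotient of $\C LB_n$, and $\Hom(X,U)=\ker M_U$ for a presentation matrix $M$ of $X$. This proves the criterion for integer $c_i$. The real case follows because ranks and multiplicities are integers.

\subsection{Earlier results: charge conservation}

\mdef\label{pa:X} Given a basis of $V$, an operator on $V\ot V$ is \emph{charge-conserving} (cc) if it maps each $\ket{ab}$ into the span of $\ket{ab}$ and $\ket{ba}$. An \emph{X-symmetry} conjugates a cc pair $(R,S)$ by an invertible diagonal operator $X$ on $V\ot V$. This is an $\infty$-equivalence (compare \cite{MR26} for braids). An intertwiner is $\prod_{i<j}X_{ij}$, because the product of the factors other than $X_{k,k+1}$ is symmetric in the positions $k,k+1$, and so commutes with $R_k$ and $S_k$.

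\mdef\label{pa:MRT} The main theorem of \cite{MRT}, which builds on \cite{MR}, includes the following. After an X-symmetry, the basis of a cc loop braid representation is partitioned into \emph{counties} with these properties.
\begin{itemize}
\item On the span of the $\ket{ab}$ with $a,b$ in a given county, $R$ is a scalar and $S=\pm1$.
\item If $a,b$ lie in different counties then $S\ket{ab}=\ket{ba}$, and the two coefficients of $R\ket{ab}$ depend only on the counties.
\end{itemize}

\subsection{Earlier results: involutive solutions}

\mdef\label{pa:thoma} Let $S$ obey (\ref{eq:S}), so that the symmetric group $\Sigma_k$ acts on $V^{\ot k}$. For each partition $\kappa$ of $k$ fix a primitive idempotent $e_\kappa\in\C\Sigma_k$ of type $\kappa$, and put $V_\kappa=e_\kappa V^{\ot k}$. By \cite{Hai,Davydov} there are unique finite multisets of positive reals $\alpha_1,\dots,\alpha_p$ and $\beta_1,\dots,\beta_q$ such that
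\begin{equation}\label{eq:thoma}
\sum_k\dim V_{(k)}\,z^k=\frac{\prod_j(1+\beta_jz)}{\prod_i(1-\alpha_iz)},
\end{equation}
and $V_\kappa\neq0$ if and only if $\kappa_{p+1}\le q$.

We recall the reason. The map $s_\kappa\mapsto\dim V_\kappa$ is a Schur-nonnegative specialisation of the ring of symmetric functions. It vanishes on large square partitions, whose Specht modules have dimension greater than $N^{|\kappa|}$. By the Edrei--Thoma theorem \cite{Thoma} it is therefore a hook Schur specialisation in finitely many variables.

We call the $\alpha_i,\beta_j$ the \emph{parameters} of $S$, and $(p|q)$ its \emph{type}.

\mdef\label{pa:LPW} If $S$ is unitary then its parameters are integers \cite{LPW}. (The Thoma parameters in that paper are ours divided by $N$.) The same holds if $S$ is cc, since (\ref{pa:MRT}), applied to the pair $(S,S)$, makes $S$ a signed permutation matrix up to X-symmetry.

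\subsection{Earlier results: the general linear supergroup}

\mdef\label{pa:GL} Let $W=W_\ev\oplus W_\od=\C^{p|q}$ be a superspace, with super flip $\PP$, and let $\cG=\GL(W)$ be its general linear supergroup. Modules over $\cG$ are rational, and $\cG$-maps and invariants are even. We use three facts.
\begin{itemize}
\item[(F1)] \cite{Sergeev,BR} For $a\ne b$ we have $\Hom_\cG(W^{\ot a},W^{\ot b})=0$. The map $\C\Sigma_a\to\End_\cG(W^{\ot a})$ is onto. We have $W_\kappa\ne0$ if and only if $\kappa_{p+1}\le q$, and the nonzero $W_\kappa$ are simple and pairwise non-isomorphic.
\item[(F2)] \cite{BR} Let $\kappa$ consist of the rectangle $\square=(q^p)$, a partition $\mu$ to its right, and the transpose of a partition $\nu$ below it. Then $W_\kappa\cong (W_\ev)_\mu\ot(W_\od)_\nu\ot W_\square$ as a module over $\GL(W_\ev)\times\GL(W_\od)$. Here the first two factors are ordinary Schur modules.
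\item[(F3)] \cite{Kac} Such a $W_\kappa$ is typical, and hence is projective among finite-dimensional $\cG$-modules. So is its tensor product with any finite-dimensional module.
\end{itemize}
(Typicality in (F3) amounts to the non-vanishing of the hook lengths of $\kappa$ at the boxes of $\square$.)

\mdef\label{pa:T} Let $\lambda$ be the partition in (F2) with $\mu=(p,\dots,2,1)$ and $\nu=(q,\dots,2,1)$. Put
\[
t=|\lambda|,\qquad e=e_\lambda,\qquad T=W_\lambda .
\]

\begin{lemma}\label{lem:absorb}
The $\cG$-module $W^*\ot T$ is isomorphic to a direct summand $T'$ of $W^{\ot(t-1)}$.
\end{lemma}

\begin{proof}
Let $\kappa$ run over the partitions obtained by removing one box from $\lambda$. By the Pieri rule $W\ot W_\kappa$ maps onto $T$, so $W_\kappa$ embeds in $W^*\ot T$. These simple modules are distinct, so their direct sum embeds.

The removable boxes of $\lambda$ are those of $\mu$ and those of $\nu$. Since $\mu$ has $p$ nonzero parts, $W_\ev^*\ot(W_\ev)_\mu$ is the sum of the Schur modules obtained by removing a box from $\mu$. The same holds for $\nu$. By (F2), $\sum_\kappa\dim W_\kappa=(p+q)\dim T$. Hence $W^*\ot T\cong\bigoplus_\kappa W_\kappa$.
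\end{proof}

\section{Preparations for a calculus with traces}\label{ss:calc}

Throughout this section $S$ is any solution of (\ref{eq:S}) on $V\ne0$, of type $(p|q)$, and $W=\C^{p|q}$.

\subsection{Natural operators}

\mdef Let $S_{a,b}:V^{\ot a}\ot V^{\ot b}\to V^{\ot b}\ot V^{\ot a}$ be the action of the block transposition. Call a linear map $f:V^{\ot a}\to V^{\ot b}$ \emph{natural} if
\[
S_{b,1}(f\ot1)=(1\ot f)S_{a,1}.
\]
Permutations are natural, and relation (III) says that $R$ is natural. Natural maps are closed under composition and tensor product. They form a linear symmetric monoidal category $\cE$ with symmetry $S_{a,b}$. We also allow images of natural idempotents as objects, and write $S_{X,Y}$ for the symmetry.

\mdef\label{pa:transfer} By (\ref{pa:thoma}) and (F1), $\C\Sigma_k$ acts on $V^{\ot k}$ and on $W^{\ot k}$ with the same kernel. So there is a symmetric monoidal functor from the $\cG$-summands of tensor powers of $W$ to $\cE$, taking $W$ to $V$. Every identity between $\cG$-maps of such summands therefore holds in $\cE$. In this section we keep the same names for objects and maps after applying the functor. Note that $T$ becomes the nonzero space $V_\lambda$.

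The dual $W^*$ is not such a summand, but $T'\cong W^*\ot T$ is. Coevaluation and evaluation for $W$, tensored with $1_T$, thus give natural maps
\[
\eta:T\to V\ot T',\qquad \epsilon:V\ot T'\to T .
\]

\subsection{The partial trace}

\begin{lemma}\label{lem:trace}
For each natural $f:X\ot V\to Y\ot V$ there is a unique linear map $\tr f:X\to Y$ such that
\begin{equation}\label{eq:tr}
\tr f\ot1_T=(1_Y\ot\epsilon)(f\ot1_{T'})(1_X\ot\eta).
\end{equation}
It is natural. For natural $u,v$ we have
\begin{itemize}
\item[\rm(T1)] $\tr\big((u\ot1)f(v\ot1)\big)=u\,(\tr f)\,v$;
\item[\rm(T2)] $\tr(u\ot f)=u\ot\tr f$;
\item[\rm(T3)] $\tr S=1_V$ and $\tr 1_V=p-q$;
\item[\rm(T4)] $\tr\tr\big((1\ot S)f(1\ot S)\big)=\tr\tr f$, when $f:X\ot V^{\ot2}\to Y\ot V^{\ot2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Call the right side of (\ref{eq:tr}) $\Theta$. The $\cG$-module $T'\ot T\cong W^*\ot T\ot T$ has an involution $j$ that exchanges the two copies of $T$. By (\ref{pa:transfer}), in $\cE$ we have
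\[
(\eta\ot1)S_{T,T}=(1_V\ot j)(\eta\ot1),\qquad (\epsilon\ot1)(1_V\ot j)=S_{T,T}(\epsilon\ot1).
\]
Now $f$ and $j$ act on different tensor factors. Hence $(\Theta\ot1_T)(1_X\ot S_{T,T})=(1_Y\ot S_{T,T})(\Theta\ot1_T)$. Combining this with the naturality of $\Theta$ gives
\[
1_T\ot\Theta=S_{Y\ot T,T}\,(\Theta\ot1_T)\,S_{T,X\ot T}=(S_{Y,T}\,\Theta\,S_{T,X})\ot1_T .
\]
This is an equality of linear maps $T\ot X\ot T\to T\ot Y\ot T$. Contract the first factor with a vector and a covector whose pairing is $1$. We find that $\Theta=f^\circ\ot1_T$ for a linear map $f^\circ$, which is unique because $T\neq0$. In the naturality equation for $f^\circ\ot1_T$ we may cancel the invertible map $S_{T,V}$, and this shows that $f^\circ$ is natural. Put $\tr f=f^\circ$.

Properties (T1) and (T2) are immediate from (\ref{eq:tr}). For $f=S$ or $f=1_V$, the map $\Theta$ comes from a $\cG$-map. So it can be computed on $W$, where $\tr$ is the partial supertrace. This gives (T3).

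For (T4), two applications of (\ref{eq:tr}) give
\[
\tr\tr f\ot1_{T\ot T}=(1_Y\ot\epsilon_2)(f\ot1_{T'\ot T'})(1_X\ot\eta_2).
\]
Here $\eta_2$ and $\epsilon_2$ come from coevaluation and evaluation for $W\ot W$, tensored with $1_{T\ot T}$. Exchanging the two copies of $W^*$ defines an involution $j'$ of $T'\ot T'$. It satisfies $(S\ot1)\eta_2=(1\ot j')\eta_2$ and $\epsilon_2(S\ot1)=\epsilon_2(1\ot j')$. The two copies of $j'$ pass through $f\ot1$ and cancel.
\end{proof}

\mdef\label{pa:traced} Write $\tr^k$ for the $k$-fold iterate. By (T1) and (T4) it is unchanged when the $k$ closed strands are permuted. By (T1)--(T3) we have $\tr^kS_{k,k}=1$. For natural $v:V^{\ot a}\to V^{\ot b}$ and $f:X\ot V^{\ot b}\to Y\ot V^{\ot a}$, these facts give the sliding rule
\[
\tr^a\big(f(1\ot v)\big)=\tr^b\big((1\ot v)f\big).
\]
Indeed the two sides are obtained from $(1_Y\ot S_{a,b})(f\ot v)$ by closing the last two blocks of strands in the two possible orders. Thus the $V^{\ot a}$ and their natural maps form a traced symmetric monoidal category in the sense of \cite{JSV}, with loop value $p-q$. We may use the usual diagram calculus for such categories \cite{Selinger}.

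Three partial traces will occur, each taken over the last tensor factors. They are $\tr$ as above, the \emph{ordinary} partial trace $\ptr$ on powers of $V$, and the partial supertrace $\str$ on powers of $W$. The symbol $\Tr$ always means the ordinary trace.

\section{Constructions for the main Theorem}\label{ss:constr}

\subsection{The index set}

\mdef\label{de:YD} Let $G$ be an affine algebraic supergroup, with coordinate superalgebra $\cO(G)$. A \emph{Yetter--Drinfeld (YD) supermodule} over $G$ is a finite-dimensional representation $W\ne0$ together with a superalgebra map $\theta:\cO(G)\to\End(W)$ that is equivariant for conjugation by $G$ on both sides.

We always require two further conditions, which remove redundancy in $G$. The map $G\to\GL(W)$ is a closed embedding, and $\theta$ does not factor through the coordinate algebra of a proper closed subgroup. The supergroup is part of the data, and isomorphisms are isomorphisms of pairs $(G,W)$.

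The representation is given by an even invertible element $\mathbf u\in\End(W)\ot\cO(G)$. Put
\[
r=(1\ot\theta)(\mathbf u)\in\End(W\ot W),\qquad R_W=\PP r .
\]
If $G$ is an ordinary group and $\theta$ factors through the functions on a finite subset, then this is the operator of the Introduction.

\begin{lemma}\label{lem:YD}
The triple $(W,R_W,\PP)$ is a loop braid representation. Conversely, if $(W,R,\PP)$ is a loop braid representation with $R$ even, then $R=R_W$ for a unique YD supermodule structure on $W$.
\end{lemma}

\begin{proof}
Let $R=\PP r$ be even and invertible. Relation (III) is automatic. Moving all flips to the left turns (II) and (I) into $r_{13}r_{23}=r_{23}r_{13}$ and $r_{12}r_{13}r_{23}=r_{23}r_{13}r_{12}$. Together these are equivalent to
\begin{equation}\label{eq:r}
[r_{13},r_{23}]=0,\qquad [r_{12},\,r_{13}r_{23}]=0 .
\end{equation}

For a YD supermodule the first equation holds because $\cO(G)$ is supercommutative. The element $\mathbf u$ is invariant under simultaneous conjugation, and $\theta$ is equivariant, so $G$ fixes $r$. This says that $r_{12}$ commutes with $\mathbf u_{13}\mathbf u_{23}$. Applying $\theta$ gives the second equation.

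Conversely assume (\ref{eq:r}). The first equation says that the second tensor legs of $r$ generate a supercommutative subalgebra $A\subseteq\End(W)$. So $r\in\End(W)\ot A$ is an $A$-point of $\GL(W)$, that is, a map $\theta:\cO(\GL(W))\to A$. Let $G$ be the smallest closed subgroup containing this point. The second equation says that the point lies in the stabiliser of $r$. Hence $G$ fixes $r$ and $r^{-1}$. The entries of $\mathbf u$ and $\mathbf u^{-1}$ generate $\cO(G)$, so $\theta$ is equivariant. The conditions in (\ref{de:YD}) force these choices of $\theta$ and $G$.
\end{proof}

In particular an isomorphism of YD supermodules is the same as an even linear isomorphism $y$ such that $y\ot y$ intertwines the operators $R_W$.

\mdef A \emph{weighting} of a YD supermodule is a decomposition $W=\bigoplus_{d\in\R_{>0}}W_d$ into subsuperspaces such that $R_W$ preserves each space
\[
(W\ot W)_d=\bigoplus_{d'd''=d}W_{d'}\ot W_{d''}.
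\]
The spaces $(W^{\ot n})_d$, defined in the same way, are then $LB_n$-submodules. Equivalently, a weighting is an even diagonalisable operator $g$, with positive eigenvalues, such that $g\ot g$ commutes with $R_W$. We let $g$ act on $W^{\ot n}$, and on sums of copies of it, by $g^{\ot n}$. The weighting is \emph{integral} if all the eigenvalues of $g$ are integers.

We abbreviate $M_{V^{\ot n}}$ to $M_V$. By (\ref{pa:aus}), equation (\ref{eq:nf}) is equivalent to
\begin{equation}\label{eq:rank}
\rk M_V=\Tr(g\,|\,\im M_W)\qquad\text{for every matrix $M$ over $\C LB_n$.}
\end{equation}
A weighted YD supermodule that satisfies this for all $n$ is called a \emph{normal form} of $V$.

\subsection{Recipe constructing representations}

\mdef\label{de:rec} Let $W$ be integrally weighted, and put $V=\bigoplus_dW_d\ot\C^d$. The Kronecker identifications $\C^d\ot\C^{d'}=\C^{dd'}$ are associative, so they give compatible identifications
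\begin{equation}\label{eq:kron}
V^{\ot n}=\bigoplus_d(W^{\ot n})_d\ot\C^d .
\end{equation}
Define $\Rec(W)=(V,\,R_W\ot1,\,\PP\ot1)$, using (\ref{eq:kron}) with $n=2$. For every $n$, the operators $R_k$ and $S_k$ then act on (\ref{eq:kron}) as $(R_W)_k\ot1$ and $\PP_k\ot1$. Hence $\Rec(W)$ is a loop braid representation of rank $\sum_dd\dim W_d$, and $W$ is a normal form of it.

\section{Main Theorem}\label{ss:main}

\subsection{Prelude: straightening the symmetry}

Let $f_i:V^{\ot a_i}\to V^{\ot b_i}$, for $1\le i\le s$, be natural. An \emph{expression} is a formal linear combination of maps built from the $f_i$, the identity and the symmetry, by composition and tensor product. An expression $D$ has a value $D_V$. Given even maps $f_i':W^{\ot a_i}\to W^{\ot b_i}$, it also has a value $D_W$, in which the symmetry is $\PP$.

\begin{lemma}\label{lem:key}
Let $S$ have type $(p|q)$, and let $W=\C^{p|q}$. There are even maps $f'_i$, and an even diagonalisable operator $g$ on $W$ with positive eigenvalues, such that $g^{\ot b_i}f_i'=f_i'g^{\ot a_i}$ and, for every expression $D$:
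\begin{itemize}
\item[\rm(a)] $D_V=0$ if and only if $D_W=0$;
\item[\rm(b)] $\Tr D_V=\Tr(g^{\ot n}D_W)$, if $D$ has $n$ inputs and $n$ outputs.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: invariants.} Let $\cA$ be the polynomial superalgebra on the entries of generic even matrices $\phi_i:W^{\ot a_i}\to W^{\ot b_i}$ and $\gamma:W\to W$. It is Noetherian, and its $\C$-points are the choices of even maps $\phi_i,\gamma$. The supergroup $\cG$ acts by conjugation. Put
\[
\cI(a,b)=\big(\cA\ot\Hom(W^{\ot a},W^{\ot b})\big)^{\cG}.
\]
These spaces are closed under composition, tensor product and $\str$. Call an invariant \emph{plain} if it does not involve $\gamma$.

By polarisation and (F1), a nonzero invariant of degree $k$ in $\gamma$ and degree $k_i$ in $\phi_i$ has the standard form
\begin{equation}\label{eq:std}
h=\str^{k+a_*}\big(c\,(1_a\ot\gamma^{\ot k}\ot\phi)\big),\qquad c\in\C\Sigma_{a+k+b_*}.
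\end{equation}
Here $\phi=\phi_1^{\ot k_1}\ot\dots\ot\phi_s^{\ot k_s}$ maps $W^{\ot a_*}$ to $W^{\ot b_*}$, and $a+b_*=b+a_*$. Let $\bar c$ be the average of $c$ over the permutations of equal factors of $\gamma^{\ot k}\ot\phi$, acting simultaneously on their inputs and outputs. Polarisation also shows that $h$ determines the action of $\bar c$ on $W^{\ot(a+k+b_*)}$.

\smallskip\noindent
\emph{Step 2: evaluation on $V$.} With $f=f_1^{\ot k_1}\ot\dots\ot f_s^{\ot k_s}$, define
\[
\tau(h)=\ptr^k\tr^{a_*}\big(c\,(1_{a+k}\ot f)\big)\;\in\;\Hom(V^{\ot a},V^{\ot b}),
\]
and extend linearly. Thus strands through a $\phi_i$ are closed by the trace of Lemma~\ref{lem:trace}, and strands through $\gamma$ by the ordinary trace.

Replacing $c$ by $\bar c$ does not change the right side. For the $f_i$ this follows from sliding and naturality, and for the $\gamma$-strands from (T1) and the cyclicity of $\ptr$. By (\ref{pa:transfer}), the action of $\bar c$ on $W$-tensors determines its action on $V$-tensors. So $\tau$ is well defined.

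The rules that bring a composite, tensor product or partial trace of standard forms back to standard form hold in every traced symmetric monoidal category with loop value $p-q$. By (\ref{pa:traced}), on plain invariants $\tau$ therefore respects composition and tensor product, and takes $\str$ to $\tr$. Every invariant is a sum of terms $\str^k(h^\circ(1\ot\gamma^{\ot k}))$ with $h^\circ$ plain, and
\begin{equation}\label{eq:tau}
\tau\big(\str^k(h^\circ(1\ot\gamma^{\ot k}))\big)=\ptr^k\tau(h^\circ).
\end{equation}

Call $h\in\cI(a',b')$ \emph{null} if $\tau\big(\str^{a'}(c\,(1_a\ot h))\big)=0$ for all $a,b$ and all $c\in\cI(a+b',b+a')$. Writing $c$ as in (\ref{eq:tau}), we see that the following are null.
\begin{itemize}
\item[(N1)] Any plain $h$ with $\tau(h)=0$. In this case the element to be evaluated is a sum of terms as in (\ref{eq:tau}), in which $h^\circ$ is a plain diagram containing $h$. So $\tau(h^\circ)=0$.
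\item[(N2)] Any $z-\tau(z)$ with $z\in\cI(0,0)$. Indeed $\tau(cz)=\tau(c)\tau(z)$, because the ordinary trace is multiplicative on tensor products.
\item[(N3)] Each $\gamma^{\ot b_i}\phi_i-\phi_i\gamma^{\ot a_i}$. The two terms give $\ptr^{b_i}((1\ot f_i)\tau(c))$ and $\ptr^{a_i}(\tau(c)(1\ot f_i))$, which are equal.
\end{itemize}

\noindent
\emph{Step 3: an ideal.} Let $J\subseteq\cA$ be generated by the entries of all null invariants. We claim:
\begin{equation}\label{eq:claim}
\text{if all entries of $h\in\cI(a,b)$ lie in $J$, then $\tau(h)=0$.}
\end{equation}
The maps $c\mapsto\str^{a'}(c\,h')$, for null $h'\in\cI(a',b')$, give a surjection of $\cG$-modules
\[
\bigoplus_{h'}\cA\ot\Hom(W^{\ot b'},W^{\ot a'})\longrightarrow J .
\]
Let $H=\Hom(T\ot W^{\ot a},T\ot W^{\ot b})$. Its dual is projective by (F3), so the functor $(H\ot-)^\cG$ preserves surjections. The invariant $1_T\ot h\in H\ot J$ therefore lifts. This gives a finite sum
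\[
e\ot h=\sum_l\str^{a'_l}\big(c_l\,(1_{t+a}\ot h'_l)\big),
\]
with each $c_l$ invariant and each $h_l'$ null. Hence $e_V\ot\tau(h)=\tau(e\ot h)=0$. Since $e_V\ne0$, the claim follows. In particular $J$ is proper.

\smallskip\noindent
\emph{Step 4: a point.} Let $\mathfrak p_1,\dots,\mathfrak p_m$ be the minimal primes over $J$. Some power $(\mathfrak p_1\cdots\mathfrak p_m)^k$ lies in $J$. Suppose that each $\mathfrak p_l$ contains all entries of some plain $h_l$ with $\tau(h_l)\neq0$. Then $(h_1\ot\dots\ot h_m)^{\ot k}$ has entries in $J$ and has nonzero image under $\tau$, contrary to (\ref{eq:claim}). So there is a prime $\mathfrak p\supseteq J$ such that every plain $h$ with $\tau(h)\ne0$ has an entry outside $\mathfrak p$. Primes contain all odd elements, so $\mathfrak p$ defines an irreducible complex variety $Z$.

For each $(a,b)$ choose plain $h_1,\dots,h_k$ whose images under $\tau$ are a basis of the image of all plain elements of $\cI(a,b)$. If $k>0$, the plain invariant
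\[
\sum_{\pi\in\Sigma_k}\operatorname{sgn}(\pi)\,h_{\pi(1)}\ot\dots\ot h_{\pi(k)}
\]
has nonzero image under $\tau$. It is therefore nonzero on a dense open subset of $Z$, and on that subset the values of $h_1,\dots,h_k$ are linearly independent.

Countably many dense open subsets of $Z$ have a common point. Choose one that works for all $(a,b)$, and call it $(f'_1,\dots,f'_s,\gamma')$. All null invariants vanish there. By (N1) and the independence just noted, a plain $h$ vanishes there if and only if $\tau(h)=0$. This proves (a). By (N3) we have $\gamma'^{\ot b_i}f_i'=f_i'\gamma'^{\ot a_i}$. By (N2) and (\ref{eq:tau}),
\begin{equation}\label{eq:strace}
\Tr D_V=\str^n(D_W\,\gamma'^{\ot n}).
\end{equation}

\noindent
\emph{Step 5: the weights.} Let $\gamma'$ have eigenvalues $x_i$ on $W_\ev$ and $y_j$ on $W_\od$. Applying (\ref{eq:strace}) to the symmetrisers shows that $\prod_j(1-y_jz)/\prod_i(1-x_iz)$ equals (\ref{eq:thoma}). The latter fraction is in lowest terms, with numerator of degree $q$ and denominator of degree $p$. So the $x_i$ are the $\alpha_i$, and the $y_j$ are the $-\beta_j$.

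In particular $\gamma'$ lies in the algebraic group of even automorphisms of $W$ that preserve every $f'_i$. So do its semisimple and unipotent parts, and the unipotent part does not affect (\ref{eq:strace}). Let $g$ be the semisimple part multiplied by the parity operator. It has positive eigenvalues and satisfies (b).
\end{proof}

Traces see only composition factors. To reach indecomposable summands we need ranks, and we obtain them by applying Lemma~\ref{lem:key} to a larger space.

\begin{lemma}\label{lem:finite}
Let $(V,R,S)$ be a loop braid representation, and let $\mathcal M$ be a finite set of matrices, each over some $\C LB_n$. There is a weighted YD supermodule $W$ that is image-equivalent to $V$ and satisfies $\rk M_V=\Tr(g\,|\,\im M_W)$ for all $M\in\mathcal M$. Its weights on $W_\ev$ and $W_\od$ are the parameters $\alpha_i$ and $\beta_j$ of $S$.
\end{lemma}

\begin{proof}
For a $u\times v$ matrix $M\in\mathcal M$, put $X_M=\im M_V\subseteq(V^{\ot n})^u$, and let $\tilde V=V\oplus\bigoplus_MX_M$. This is the image of a natural map between direct sums of tensor powers of $V$. So the symmetry of those direct sums restricts to a solution $\tilde S$ of (\ref{eq:S}) on $\tilde V\ot\tilde V$.

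Factor $M_V=\iota\varpi$, with $\varpi:(V^{\ot n})^v\to X_M$ onto and $\iota$ the inclusion. The following maps, extended by zero, are natural for $\tilde S$, because they are restrictions of natural maps:
\begin{itemize}
\item the projections of $\tilde V$ onto $V$ and onto each $X_M$;
\item $R$ and $R^{-1}$;
\item the components of each $\iota$ and each $\varpi$.
\end{itemize}
Apply Lemma~\ref{lem:key} to these maps. By (a) we obtain a superspace $W\oplus\bigoplus_MX'_M$, with maps $R'$, $\iota'$, $\varpi'$ obeying exactly the same relations. So $(W,R',\PP)$ is a loop braid representation image-equivalent to $V$, and $M_W=\iota'\varpi'$. By Lemma~\ref{lem:YD} it is a YD supermodule, and $g$ weights it. Part (b), applied to the symmetrisers on powers of $V$, identifies the weights by (\ref{eq:thoma}).

Let $\kappa$ be a partition of $k$. The components of $\iota^{\ot k}e_\kappa$ are values of expressions, and so is the projection onto $e_\kappa X_M^{\ot k}$. As $\iota$ is injective, $\iota^{\ot k}e_\kappa$ vanishes exactly when this projection does. By (a) the same is true of $\iota'$ and $X'_M$. Thus $\im\iota'$ and $X'_M$ are killed by the same Schur functors. By (F1) they have the same even and odd dimensions, so $\iota'$ is injective on $X_M'$. The same argument with $e_\kappa\varpi^{\ot k}$ shows that $\varpi'$ maps onto $X'_M$.

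Hence $\iota'$ identifies $X'_M$ with $\im M_W$, compatibly with $g$. Applying (b) to the projection onto $X_M$ gives
\[
\rk M_V=\dim X_M=\Tr(g\,|\,X'_M)=\Tr(g\,|\,\im M_W). \qedhere
\]
\end{proof}

\subsection{Prelude: uniqueness}

\begin{lemma}\label{lem:unique}
{\rm(I)} Let $W',W''$ be weighted YD supermodules such that $\Tr(g'\,|\,\im M_{W'})=\Tr(g''\,|\,\im M_{W''})$ for all $n$ and all matrices $M$ over $\C LB_n$. Then $W'\cong W''$ as weighted YD supermodules.

\noindent
{\rm(II)} Image-equivalent YD supermodules are isomorphic.
\end{lemma}

\begin{proof}
We first make an observation. If $M$ is a matrix over $\C LB_n$ and $\kappa$ is a partition of $k$, then $e_\kappa M^{\ot k}$ is a matrix over $\C LB_{nk}$, where $\Sigma_k$ permutes the $k$ blocks of strands and the $k$ matrix indices. Its image is the Schur module $(\im M_W)_\kappa$.

(I) Take $\kappa=(k)$ for all $k$. The resulting traces have generating function $\prod(1+yz)/\prod(1-xz)$, where $x$ and $y$ run over the eigenvalues of $g$ on the even and odd parts of $\im M_W$. No cancellation occurs, since the eigenvalues are positive. So these eigenvalues, with multiplicities, are the same for $W'$ and $W''$.

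Taking $n=1$ and $M=1$, we may identify $W'$ and $W''$ with one weighted superspace $W=\C^{p|q}$, carrying two operators $R'$ and $R''$. For general $M$, the ranks of $M$ on corresponding weight spaces agree. By (\ref{pa:aus}) there is, for each $n$, a weight-preserving isomorphism $\psi_n$ from the first $LB_n$-module structure on $W^{\ot n}$ to the second. We will extract an isomorphism with $n=1$ from these.

Let $\xi$ be a generic even matrix on $W$. Let $\mathcal B$ be the polynomial superalgebra on its entries, modulo the entries of $(\xi\ot\xi)R'-R''(\xi\ot\xi)$. Any linear map on $W^{\ot n}$ that commutes with $\Sigma_n$ is obtained from $\xi^{\ot n}$ by applying a linear functional to the entries. The degree $n$ relations of $\mathcal B$ are spanned by the entries of $\xi^{\ot n}R_1'-R_1''\xi^{\ot n}$. So $\psi_n$ is obtained from $\xi^{\ot n}$ by a linear functional on $\mathcal B$.

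Take $T\subseteq W^{\ot t}$ as in (\ref{pa:T}), and let $\pi$ be the projection of $W^{\ot t}$ onto the space of largest weight in $T$. The map $\psi_{tk}$ commutes with $e^{\ot k}$ and preserves weights. Hence $\pi^{\ot k}\psi_{tk}\pi^{\ot k}\neq0$, and so $(\pi\xi^{\ot t}\pi)^{\ot k}\neq0$ over $\mathcal B$, for every $k$. The entries of $\pi\xi^{\ot t}\pi$ are therefore not all nilpotent. By the Nullstellensatz there is an even complex matrix $y$ with
\[
(y\ot y)R'=R''(y\ot y),\qquad \pi y^{\ot t}\pi\neq0 .
\]

By (F2), the block of $y$ on the largest weight space of $(W_\ev)_\mu$ is nonzero. Now $(W_\ev)_\mu$ is a summand of $\bigotimes_{k=1}^p\Lambda^kW_\ev$ with the same largest weight. So the largest-weight block of $y$ on each $\Lambda^kW_\ev$ is nonzero. When $k=\dim\bigoplus_{d\ge c}(W_\ev)_d$ for a weight $c$, this block is the principal minor of $y$ on that subspace. The same applies to $W_\od$, using $\nu$. Thus all these leading principal minors are nonzero.

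Gaussian elimination now gives $y=y_-y_0y_+$. Here all factors are even, $y_0$ is invertible and preserves weights, $y_+-1$ raises weights, and $y_--1$ lowers them. Write $y\cdot R$ for the conjugate of $R$ by $y\ot y$. Then
\[
y_0y_+\cdot R'=y_-^{-1}\cdot R''.
\]
The left side is $y_0\cdot R'$ plus terms that raise weights. The right side is $R''$ plus terms that lower weights. Hence $y_0\cdot R'=R''$, and $y_0$ is the required isomorphism.

(II) By the observation, $\im M_{W'}$ and $\im M_{W''}$ are killed by the same Schur functors. So they have the same dimension. Apply (I) with all weights equal to $1$.
\end{proof}

\subsection{The main Theorem: statement and proof}

\begin{theorem}\label{th:main}
{\rm(A)(I)} Every loop braid representation $(V,R,S)$ has a normal form $W$, unique up to isomorphism. The weights of $W_\ev$ and $W_\od$ are the parameters of $S$.

\noindent
{\rm(II)} Two loop braid representations are $\infty$-equivalent if and only if their normal forms are isomorphic. They are image-equivalent if and only if their normal forms are isomorphic after forgetting the weights.

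\smallskip\noindent
{\rm(B)(I)} The map $W\mapsto(W,R_W,\PP)$ induces a bijection from isomorphism classes of YD supermodules to image-equivalence classes of all loop braid representations.

\noindent
{\rm(II)} The recipe $\Rec$ induces a bijection from isomorphism classes of integrally weighted YD supermodules with $\sum_dd\dim W_d=N$ to $\infty$-equivalence classes of rank $N$ loop braid representations whose $S$ has integer parameters. These include all representations in which $S$ is unitary or charge-conserving, with no condition on $R$.
\end{theorem}

\begin{proof}
(A)(I) Apply Lemma~\ref{lem:finite} to each finite set $\mathcal M$. The resulting YD supermodules are all image-equivalent to $V$. By Lemma~\ref{lem:unique}(II) we may identify them with a single $W$, which then carries weightings $g_{\mathcal M}$. These have fixed eigenvalues, and lie in the algebraic group $K$ of even automorphisms of $(W,R_W)$.

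The eigenvalues of $g_{\mathcal M}$ generate a torsion-free group, so the Zariski closure of $\langle g_{\mathcal M}\rangle$ is a torus. Thus $g_{\mathcal M}$ is conjugate into a fixed maximal torus of $K$. That torus has only finitely many elements with the given eigenvalues. So the $g_{\mathcal M}$ fall into finitely many conjugacy classes of $K$.

For a given $M$, the validity of (\ref{eq:rank}) depends only on the class of $g$. Suppose that each of our classes fails for some matrix, and let $\mathcal M$ contain one such matrix for each class. Then $g_{\mathcal M}$ belongs to none of the classes, a contradiction. So one class satisfies (\ref{eq:rank}) for every $M$, and this gives a normal form. Uniqueness is Lemma~\ref{lem:unique}(I).

(A)(II) The first statement follows from (\ref{eq:nf}) and uniqueness. The coefficients in (\ref{eq:nf}) are positive, so $V^{\ot n}$ and $W^{\ot n}$ have the same indecomposable summands, and hence the same annihilator. The second statement now follows from Lemma~\ref{lem:unique}(II).

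(B) Part (I) follows from (A) and Lemma~\ref{lem:YD}. Part (II) follows from (A), (\ref{de:rec}) and (\ref{pa:LPW}).
\end{proof}

\section{Unitary and charge-conserving representations}\label{ss:special}

\subsection{The unitary classification}

\mdef A \emph{simple unitary YD module} over a group $\Gamma$ is a module $Y=\bigoplus_{x\in C}Y^x$ induced from an irreducible finite-dimensional unitary representation of the centraliser of an element of a finite conjugacy class $C$. A \emph{unitary datum of rank $N$} is a group $\Gamma$ together with a finite multiset of triples $(Y,\varepsilon,d)$. Here $Y$ is the isomorphism class of such a module, $\varepsilon$ is a parity, and $d$ is a positive integer. We require that:
\begin{itemize}
\item the classes $C$ together generate $\Gamma$;
\item $\Gamma$ acts faithfully on $W=\bigoplus Y$;
\item $\sum d\dim Y=N$.
\end{itemize}
Data are isomorphic if a group isomorphism carries one multiset to the other. Giving each $Y$ parity $\varepsilon$ and weight $d$ makes $W$ an integrally weighted YD supermodule over the Zariski closure of $\Gamma$.

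\begin{theorem}\label{th:unitary}
The recipe $\Rec$ induces a bijection from isomorphism classes of unitary data of rank $N$ to $\infty$-equivalence classes of rank $N$ loop braid representations with $R$ and $S$ unitary.
\end{theorem}

\begin{proof}
The representation attached to a datum is unitary. The weighted operator $R_W$ determines the elements $x$, the group that they generate, and the spaces $W^x$. By the Krull--Schmidt theorem it determines the multiset. So the map is injective by Theorem~\ref{th:main}.

Now let $V$ be unitary, with normal form $W$. The weights are integers by (\ref{pa:LPW}). Since $W$ is image-equivalent to $V$, each element of $LB_n$ acts on $W^{\ot n}$ diagonalisably, with eigenvalues of modulus one. The operators $r_{ij}$ are images of such elements.

Write the algebra $A$ from the proof of Lemma~\ref{lem:YD} as a product of local algebras $A^x$, and decompose $W=\bigoplus W^x$ accordingly. The label $x$ is the even operator on $W$ such that, on $W\ot W^x$,
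\[
r=x\ot1+r^+,\qquad r^+\in\End(W)\ot\operatorname{rad}A^x .
\]
Distinct factors have distinct labels, because the second legs of $r$ generate $A$. On $W\ot W^x\ot W^x$ the operator $r_{12}r_{13}^{-1}$ is unipotent. It is also diagonalisable, so it is the identity. Thus $r^+_{12}=r^+_{13}$ in $\End(W)\ot A^x\ot A^x$. Reducing the last factor modulo its radical gives $r^+=0$. Therefore
\[
r(v\ot w)=xv\ot w\qquad(w\in W^x).
\]

Let $X$ be the finite set of labels and let $\Gamma=\langle X\rangle$. If $y\ot y$ commutes with $r$, then conjugation by $y$ permutes $X$, and $yW^x=W^{yxy^{-1}}$. By (\ref{eq:r}) this applies to every $y\in\Gamma$. So the centre of $\Gamma$, which is the kernel of its action on $X$, has finite index. It also applies to the real powers of $g$. By continuity these fix each $x$ and preserve each $W^x$. Hence the decompositions of $W$ by label, parity and weight are compatible, and $\Gamma$ preserves parity and weight.

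Any element $x_1^{\pm1}\cdots x_k^{\pm1}$ of $\Gamma$ is the restriction of $r_{12}^{\pm1}\cdots r_{1,k+1}^{\pm1}$ to a subspace $W\ot w_1\ot\dots\ot w_k$, with $0\neq w_i\in W^{x_i}$. So it is diagonalisable with eigenvalues of modulus one. It follows that the centre of $\Gamma$ is bounded, and hence so is $\Gamma$.

Choose an inner product for which the three decompositions are orthogonal, and average it over the compact closure of $\Gamma$. The decompositions remain orthogonal. So $W$ is an orthogonal sum of simple unitary YD modules, each with one parity and one weight. This is the required datum.
\end{proof}

Galindo and Rowell conjecture that the braid group images of any unitary Yang--Baxter operator are virtually abelian, and prove this for group type \cite{GR14} (see also \cite{GR26}). We obtain the loop braid analogue in full. In particular their conjecture holds for every $R$ that is part of a unitary loop braid representation.

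\begin{corollary}
If $R$ and $S$ are unitary then the image of $LB_n$ in $\GL(V^{\ot n})$ is virtually abelian for every $n$. All these images are finite if and only if $SR$ has finite order.
\end{corollary}

\begin{proof}
By image equivalence we may work on $W^{\ot n}$. The $r_{ij}$ generate a subgroup of finite index in the image. Each of them permutes the finitely many spaces $W^{x_1}\ot\dots\ot W^{x_n}$, and acts on each space by an element of $\Gamma^n$. So a subgroup of finite index embeds in a finite product of subquotients of $\Gamma^n$. The first claim follows, since the centre of $\Gamma$ has finite index.

By Schur's theorem the commutator subgroup of $\Gamma$ is finite. If $SR$ has finite order then so do $r$ and each $x\in X$. Then the abelianisation of $\Gamma$ is finite too, so $\Gamma$ and all the images are finite. The converse is clear.
\end{proof}

\subsection{The place of charge conservation}

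\begin{theorem}\label{th:cc}
{\rm(I)} A loop braid representation is $\infty$-equivalent to a cc one if and only if its normal form is integral and has a basis, homogeneous for parity and weight, in which $R_W$ is cc. For a unitary representation this holds if and only if $\Gamma$ is abelian.

\noindent
{\rm(II)} Two cc loop braid representations are $\infty$-equivalent if and only if they are related by an X-symmetry and a permutation of the basis.
\end{theorem}

\begin{proof}
(I) Suppose $W$ has such a basis $w_1,\dots,w_l$, with weights $d_i$. Let $V$ have a basis divided into counties of sizes $d_1,\dots,d_l$. A word in this basis is specified by its pattern of counties, together with its subword in each county. Let $R$ and $S$ act on patterns by $R_W$ and $\PP$, and leave the subwords fixed. These operators are cc, and $V^{\ot n}\cong\bigoplus_d(W^{\ot n})_d^{\oplus d}$. So $V$ has normal form $W$.

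Conversely, by (\ref{pa:MRT}) every cc representation has this form up to X-symmetry. We take one basis vector for each county, with weight its size and parity given by the sign of $S$ on it. A further X-symmetry supplies the sign of $\PP$ between two odd counties. Now apply (\ref{pa:X}).

In the unitary case, if $\Gamma$ is abelian then every $Y$ is one-dimensional, and $R_W$ is cc. If $R_W$ is cc then the diagonal torus consists of automorphisms of $W$. Being connected, it centralises the finite set $X$. So $X$ is diagonal and $\Gamma$ is abelian.

(II) Suppose two cc representations are $\infty$-equivalent, and identify their normal forms. The two county bases give two diagonal tori. Both are maximal tori in the automorphism group of the weighted module $W$, so they are conjugate in that group. We may therefore assume that the two bases agree up to order and scaling. Scaling does not change the matrix of a cc operator. So the county sizes, signs and coefficients agree up to order, as required. The converse is (\ref{pa:X}).
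\end{proof}

\mdef Example. Let $\Gamma=\Sigma_3$ act by conjugation on the span of its three transpositions, taken to be even and of weight $1$. This gives a unitary representation of rank $3$ that is not $\infty$-equivalent to any cc one.

\mdef Example. A nation with two counties in \cite{MRT} has normal form $W=\C^{1|1}$, with the two county sizes as weights. The off-diagonal term of $r$ is a tensor product of two odd operators, so $G$ is not an ordinary group. With both weights equal to $1$, this is the example of \cite{DMR}.

\section{Discussion and open directions}\label{ss:discuss}

\mdef Irrational weights do occur. For each $N\ge3$ there is a solution of (\ref{eq:S}) on $\C^N$ for which (\ref{eq:thoma}) equals $1/(1-Nz+z^2)$ \cite{Gurevich}. Take $R=S$. The normal form has $G$ trivial and $W=\C^{2|0}$, with weights $(N\pm\sqrt{N^2-4})/2$. Theorem~\ref{th:main}(A) covers this case and separates it from all others, but the recipe $\Rec$ does not construct it.

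We have not determined which non-integral weightings are realised. Already for trivial $G$ this is the problem of finding all Hilbert series (\ref{eq:thoma}) of involutive solutions, which to our knowledge is open. By Theorem~\ref{th:main} it is the only step missing from a bijective description of all $\infty$-equivalence classes.

\mdef The general index set cannot be reduced to a short list. For $W=W^x\oplus W^y$ with $x$ and $y$ commuting, it already involves pairs of commuting matrices up to conjugacy. The finer classification up to change of basis in $V$ would include that of all involutive solutions, and we have not attempted it.

\mdef Relations (I) and (II) were used only to recognise $W$ as a YD supermodule. The proof of Theorem~\ref{th:main}(A) therefore applies to virtual braid representations as well, with a weighted even Yang--Baxter operator on a superspace as the normal form.

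\begin{thebibliography}{99}

\bibitem{Auslander} M.~Auslander. Representation theory of finite-dimensional algebras. \emph{Contemp. Math.} 13:27--39, 1982.

\bibitem{BR} A.~Berele and A.~Regev. Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras. \emph{Adv. Math.} 64:118--175, 1987.

\bibitem{Bongartz} K.~Bongartz. A generalization of a theorem of M.~Auslander. \emph{Bull. London Math. Soc.} 21:255--256, 1989.

\bibitem{Damiani} C.~Damiani. A journey through loop braid groups. \emph{Expo. Math.} 35:252--285, 2017.

\bibitem{DMR} C.~Damiani, P.~Martin and E.~C. Rowell. Generalisations of Hecke algebras from loop braid groups. arXiv:2008.04840.

\bibitem{Davydov} A.~A. Davydov. Totally positive sequences and $R$-matrix quadratic algebras. \emph{J. Math. Sci.} 100:1871--1876, 2000.

\bibitem{Deligne} P.~Deligne. Cat\'egories tensorielles. \emph{Mosc. Math. J.} 2:227--248, 2002.

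\bibitem{DM} H.~Derksen and V.~Makam. Invariant theory and wheeled PROPs. arXiv:1909.00443.

\bibitem{EG} P.~Etingof and S.~Gelaki. On cotriangular Hopf algebras. \emph{Amer. J. Math.} 123:699--713, 2001.

\bibitem{GR14} C.~Galindo and E.~C. Rowell. Braid representations from unitary braided vector spaces. arXiv:1312.5557.

\bibitem{GR26} C.~Galindo and E.~C. Rowell. Unitary Yang--Baxter operators: towards a classification. arXiv:2608.16865.

\bibitem{Gurevich} D.~I. Gurevich. Algebraic aspects of the quantum Yang--Baxter equation. \emph{Leningrad Math. J.} 2:801--828, 1991.

\bibitem{JLSV} G.~Janssens, A.~Lacabanne, L.~Schelstraete and P.~Vaz. A basis and Schur--Weyl duality for the loop Hecke algebra. arXiv:2507.12839.

\bibitem{JSV} A.~Joyal, R.~Street and D.~Verity. Traced monoidal categories. \emph{Math. Proc. Cambridge Philos. Soc.} 119:447--468, 1996.

\bibitem{Kac} V.~G. Kac. Representations of classical Lie superalgebras. In \emph{Lecture Notes in Math.} 676, pages 597--626. Springer, 1978.

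\bibitem{KMRW} Z.~K\'ad\'ar, P.~Martin, E.~Rowell and Z.~Wang. Local representations of the loop braid group. \emph{Glasg. Math. J.} 59:359--378, 2017.

\bibitem{LPW} G.~Lechner, U.~Pennig and S.~Wood. Yang--Baxter representations of the infinite symmetric group. \emph{Adv. Math.} 355:106769, 2019.

\bibitem{MR} P.~Martin and E.~C. Rowell. Classification of spin-chain braid representations. arXiv:2112.04533.

\bibitem{MR26} P.~P. Martin and E.~C. Rowell. Notions of equivalence among constant Yang--Baxter operators: to $\infty$-equivalence and beyond. arXiv:2609.38290.

\bibitem{MRT} P.~Martin, E.~C. Rowell and F.~Torzewska. Classification of charge-conserving loop braid representations. arXiv:2301.13831.

\bibitem{MRT25} P.~P. Martin, E.~C. Rowell and F.~Torzewska. A categorical perspective on braid representations. arXiv:2506.07950.

\bibitem{MRTpara} P.~P. Martin, E.~C. Rowell and F.~Torzewska. Paravortices: loop braid representations with both generators involutive. arXiv:2512.17830.

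\bibitem{OSullivan} P.~O'Sullivan. Super Tannakian hulls. arXiv:2012.15703.

\bibitem{Hai} Ph\`ung H\^o Hai. Poincar\'e series of quantum spaces associated to Hecke operators. \emph{Acta Math. Vietnam.} 24:235--246, 1999.

\bibitem{Selinger} P.~Selinger. A survey of graphical languages for monoidal categories. In \emph{Lecture Notes in Phys.} 813, pages 289--355. Springer, 2011.

\bibitem{Sergeev} A.~N. Sergeev. The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$. \emph{Math. USSR-Sb.} 51:419--427, 1985.

\bibitem{Thoma} E.~Thoma. Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe. \emph{Math. Z.} 85:40--61, 1964.

\end{thebibliography}

\end{document}
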